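\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\SU{\mathrm{SU}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SL{\mathrm{SL}}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\su{\mathfrak{su}}
\newcommand\so{\mathfrak{so}}
\newcommand\fs{\mathfrak s}
\newcommand\fp{\mathfrak p}
\newcommand\cI{\mathscr I}
\newcommand\w{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The nearly quaternionic structure on $\SU(3)$]
{A short proof that $\SU(3)$ is nearly quaternionic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maci\'a found that, in a natural family of left-invariant
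$\Sp(2)\Sp(1)$-structures on $\SU(3)$, exactly two have 2-forms that
generate a differential ideal. A short proof by hand is given. The three
2-forms are assembled into one quadratic expression in the real and
imaginary parts of the Maurer--Cartan form, and both implications are
read off from a single cubic identity.
\end{abstract}
\maketitle

\parskip2pt

\section{Introduction}

An almost quaternionic Hermitian (AQH) structure on an 8-manifold
consists of a Riemannian metric $g$ and a rank 3 bundle $\cI$ of
endomorphisms, locally spanned by orthogonal almost complex structures
$I_1,I_2,I_3$ with $I_1I_2=I_3$. Equivalently, it is an
$\Sp(2)\Sp(1)$-structure. The local 2-forms $\w_k(X,Y)=g(I_kX,Y)$ yield a
global 4-form $\Omega=\sum_k\w_k\wedge\w_k$, whose Levi-Civita derivative
$\nabla\Omega$ represents the intrinsic torsion. The \emph{ideal
condition} requires that
\begin{equation}\label{ideal}
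d\w_k=\sum_{l=1}^3\beta_k^l\wedge\w_l,\qquad k=1,2,3,
\end{equation}
for some 1-forms $\beta_k^l$. It owes its interest to a result of Swann
\cite{Swann89}.

\begin{theorem}\label{swann}
An AQH $8$-manifold has $\nabla\Omega=0$ precisely when both
$d\Omega=0$ and the ideal condition hold.
\end{theorem}

Neither hypothesis can be dropped. Salamon \cite{Salamon01} gave a
compact example with $\Omega$ closed but not parallel; see
\cite{CMS,Fowdar} for later work in that direction. Maci\'a \cite{Macia}
settled the opposite case. He defined left-invariant structures
$\{g_\lambda,\cI_\lambda\}$ on $\SU(3)$, for real $\lambda\ne0$, and his
main theorem says that \eqref{ideal} holds exactly when $\lambda^2=3/20$.
Chiossi \& Maci\'a \cite{CM} then placed this example within a general
theory of $\SO(3)$-structures on 8-manifolds.

The proof in \cite{Macia} tabulates the 28 brackets of a basis of
$\su(3)$, expands the $\w_k$ in the dual basis, and solves \eqref{ideal}
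with the help of computer algebra, under a two-parameter ansatz for
$(\beta_k^l)$. The proof below uses no structure constants. We write the
Maurer--Cartan form as $A+iS$ and observe that, with $t=2\lambda$, the
forms $2\w_k$ are the independent entries of the skew-symmetric matrix
\[
W=S^2+t(AS-SA)+\tfrac13t^2A^2.
\]
Differentiating $W$ takes one line, and \eqref{ideal} becomes a linear
dependence among three explicit vectors of $\R^3$. An averaging argument
shows that Maci\'a's ansatz loses no generality, which is what the `only
if' half of the theorem requires. Computing in the algebra generated by
matrices of 1-forms is a classical device, used for instance in the
proofs of the Amitsur--Levitzki theorem by Rosset \cite{Rosset} and
Procesi \cite{Procesi}.

Section~2 recalls the structures and derives the formula for $W$.
Section~3 draws two consequences from $\SO(3)$ symmetry, and Section~4
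proves the theorem. None of the results quoted above is used in the
proof.

\section{Quaternionic structures on $\su(3)$}

Write $\su(3)=\fs\oplus\fp$, where $\fs=\so(3)$ and $\fp$ consists of the
matrices $is$ with $s$ real, symmetric and trace-free. Accordingly,
elements of $\su(3)$ are written $X=a+is$ and $X'=a'+is'$. We put
$[x,y]=xy-yx$ and $\{x,y\}=xy+yx$, and denote the matrix units by
$E_{jk}$.

Fix a real number $\lambda\ne0$ and set $t=2\lambda$. Maci\'a's metric,
and his endomorphisms $I_u$ for $u\in\fs$, are the left-invariant tensors
given by
\begin{align}
g_\lambda(X,X')&=\tfrac12\tr(ss')-\tfrac{t^2}6\tr(aa'),\label{g}\\
I_uX&=\Big(\tfrac3{2t}\{u,s\}-\tfrac12[u,a]\Big)
+i\Big(\tfrac12[u,s]+\tfrac t2\{u,a\}-\tfrac t3\tr(ua)\mathbf1\Big).
\label{I}
\end{align}
The bundle $\cI_\lambda$ is spanned by the endomorphisms $I_1,I_2,I_3$
that correspond to $u=E_{32}-E_{23}$, $E_{13}-E_{31}$,
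$E_{21}-E_{12}$.\footnote{The signs in \eqref{I} are those of the explicit
formulas for $I_3$ and the $\w_k$ in \cite[\S5]{Macia}. They correspond
to $\epsilon=-1$ in \cite[\S4]{Macia}. Taking $\epsilon=+1$ there
exchanges $\cI_\lambda$ and $\cI_{-\lambda}$, which has no effect on
Theorem~\ref{main}.}

The statement of the theorem presupposes the next fact. For completeness
we verify it, using the familiar model of the spin-$\frac32$
representation as a kernel of Clifford multiplication.

\begin{proposition}
The pair $\{g_\lambda,\cI_\lambda\}$ is an AQH structure on $\SU(3)$.
\end{proposition}

\begin{proof}
Let $j_1,j_2,j_3$ be the standard basis of $\R^3=\operatorname{Im}\HH$.
For $a\in\fs$, define $\vec a\in\R^3$ by $av=\vec a\times v$. Let $m_k$ be
the $k$th column of $m(X)=s+\frac t3a$, and define
$q\colon\su(3)\to\HH^3$ by
\[
q_k(X)=\tfrac{2t}3\langle\vec a,j_k\rangle+m_k.
\]
Then $|q(X)|^2=\tr(s^2)+\frac23t^2|\vec a|^2=2g_\lambda(X,X)$. As $s$ is
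symmetric and trace-free, we have $\sum_km_kj_k=-\frac{2t}3\vec a$ in
$\HH$. Hence $q$ takes values in the left $\HH$-module
$N=\{p\in\HH^3:\sum_kp_kj_k=0\}$. By \eqref{I} and the vector triple
product formula,
\[
m(I_uX)=u\,m(X)+\tfrac{2t}3\big(au-\tfrac12\tr(au)\mathbf1\big)
=u\,m(X)+\tfrac{2t}3\,\vec u\,\vec a^{\,T}.
\]
The $k$th column of this matrix is the imaginary part of
$\vec u\,q_k(X)$. So $q(I_uX)-\vec u\,q(X)$ is a real triple lying in $N$,
and must vanish. Thus the similarity $q$ turns $I_1,I_2,I_3$ into left
multiplication by $j_1,j_2,j_3$.
\end{proof}

Let $A+iS$ be the left-invariant Maurer--Cartan form of $\SU(3)$, so that
$A(X)=a$ and $S(X)=s$. Matrices of forms are multiplied using the wedge
product of their entries; for example, $S^2(X,X')=[s,s']$. The brackets
$[\ ,\ ]$ and $\{\ ,\ \}$ keep their meaning, with no additional signs.

\begin{proposition}\label{forms}
The matrix of $2$-forms
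\begin{equation}\label{W}
W=S^2+t(AS-SA)+\tfrac13t^2A^2
\end{equation}
is skew-symmetric, and $(W_{23},W_{31},W_{12})=2(\w_1,\w_2,\w_3)$.
\end{proposition}

\begin{proof}
We have
\[
W(X,X')=[s,s']+t\big(\{a,s'\}-\{s,a'\}\big)+\tfrac13t^2[a,a']\in\fs.
\]
By \eqref{g}, \eqref{I} and the cyclic symmetry of the trace,
\begin{align*}
4g_\lambda(I_uX,X')
&=\tr\big([u,s]s'+t\{u,a\}s'-t\{u,s\}a'+\tfrac13t^2[u,a]a'\big)\\
&=\tr\big(u\,W(X,X')\big).
\end{align*}
Now insert the three values of $u$ that define $I_1,I_2,I_3$.
\end{proof}

\section{$\SO(3)$ symmetry and the ideal condition}

Let $r_h$ be right translation by $h\in\SO(3)$. It conjugates the
Maurer--Cartan form, and since $h$ is real,
\begin{equation}\label{equiv}
r_h^*A=h^{-1}Ah,\qquad r_h^*S=h^{-1}Sh.
\end{equation}
The same rule then holds for every polynomial in $A$ and $S$, and for its
exterior derivative. At the identity, these forms are therefore
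multilinear maps on $\su(3)$ that are equivariant under conjugation by
$\SO(3)$. Our first lemma deduces that the ansatz of \cite[\S5]{Macia} is
always available.

\begin{lemma}\label{schur}
The structure $\{g_\lambda,\cI_\lambda\}$ satisfies \eqref{ideal} if and
only if
\[
dW=x\{S,W\}+y[A,W]\qquad\text{for some }x,y\in\R.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{forms}, such an equation implies \eqref{ideal}.
Conversely, \eqref{ideal} at the identity provides a linear map
$\beta\colon\su(3)\to\End(\fs)$ with $dW=\beta\wedge W$. Since $W$ and
$dW$ are equivariant, $\SO(3)$ preserves the affine space of all such
$\beta$. By averaging, we may take $\beta$ to be equivariant.

As an $\SO(3)$-module,
$\End(\fs)\simeq\R^3\otimes\R^3\simeq\R\oplus\fs\oplus\fp$, and the three
summands are inequivalent and absolutely irreducible. By Schur's lemma,
the equivariant maps $\fs\oplus\fp\to\End(\fs)$ form a space of
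dimension 2. The maps $X\mapsto\{s,\cdot\,\}$ and $X\mapsto[a,\cdot\,]$
are independent elements of this space, so they span it. For them,
$\beta\wedge W$ equals $\{S,W\}$ and $[A,W]$ respectively. Left invariance
extends the resulting equation to the whole group.
\end{proof}

The only other ingredient concerns the three cubic expressions
\[
P=2S^3,\qquad Q=AS^2-S^2A,\qquad R=SA^2+A^2S.
\]

\begin{lemma}\label{cubic}
We have $ASA=R$, and $P,Q,R$ are linearly independent.
\end{lemma}

\begin{proof}
Both $ASA$ and $R$ are determined by their values on triples $(a,b,is)$
with $a,b\in\fs$ and $is\in\fp$. By equivariance we may assume that
$s=\mathrm{diag}(s_1,s_2,s_3)$. By bilinearity and skew-symmetry we may
then take $a=E_{jk}-E_{kj}$ and $b=E_{kl}-E_{lk}$, with $j,k,l$ distinct.
The two values are
\[
bsa-asb=-s_k(E_{jl}-E_{lj}),\qquad
\{s,[a,b]\}=(s_j+s_l)(E_{jl}-E_{lj}),
\]
and they agree because $\tr s=0$.

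The forms $P,Q,R$ have different degrees in the entries of $A$, so it
remains to see that none is zero. For $R$ this is shown by the last
display. Next, $Q(a,is,is')=[a,[s,s']]$ is not identically zero, since
$[\fp,\fp]\ne0$ and $\so(3)$ has trivial centre. Finally, modulo $S_{13}$
and $S_{23}$, the $(1,2)$ entry of $S^3$ is
$S_{11}\wedge S_{12}\wedge S_{22}\ne0$.
\end{proof}

\section{The main result}

We can now prove the theorem of \cite{Macia}.

\begin{theorem}[Maci\'a]\label{main}
The ideal condition holds on $\{\SU(3),g_\lambda,\cI_\lambda\}$ if and
only if $\lambda=\pm\sqrt{3/20}$. Left translations by $\SU(3)$ and right
translations by $\SO(3)$ preserve the structure, and $\SO(3)$ fixes its
intrinsic torsion.
\end{theorem}

\begin{proof}
The real and imaginary parts of the Maurer--Cartan equation are
$dA=S^2-A^2$ and $dS=-AS-SA$. For a matrix $\phi$ of $p$-forms, put
$D\phi=d\phi+A\phi-(-1)^p\phi A$. (This is the formula for the covariant
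exterior derivative of the symmetric space $\SU(3)/\SO(3)$.) Then $D$
obeys the graded Leibniz rule, and
\[
DS=0,\qquad DA=S^2+A^2,\qquad DW=t\{S,DA\}+\tfrac13t^2[DA,A].
\]
Moreover $\{S,AS-SA\}=Q$, while $[A,AS-SA]=R-2ASA=-R$ by
Lemma~\ref{cubic}. Together with \eqref{W}, this gives
\begin{align*}
DW&=tP-\tfrac13t^2Q+tR,\\
\{S,W\}&=P+tQ+\tfrac13t^2R,\\
[A,W]&=Q-tR.
\end{align*}
Eliminating $P$ and $Q$, and using $dW=DW-[A,W]$, we obtain
\begin{equation}\label{key}
dW=t\{S,W\}-\big(1+\tfrac43t^2\big)[A,W]+t\big(1-\tfrac53t^2\big)R.
\end{equation}
The forms $\{S,W\}$, $[A,W]$, $R$ arise from $P,Q,R$ by a unitriangular
substitution, so they are linearly independent. By Lemma~\ref{schur}, the
ideal condition therefore holds exactly when the coefficient of $R$ in
\eqref{key} vanishes. As $t=2\lambda\ne0$, this means $t^2=3/5$, that is,
$\lambda^2=3/20$.

The structure is left-invariant by definition. By \eqref{g} and
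\eqref{equiv}, each $r_h$ with $h\in\SO(3)$ is an isometry and satisfies
$r_h^*W=h^{-1}Wh$. It thus preserves the span of the $\w_k$, and with it
$\cI_\lambda$. It also preserves $\Omega=-\frac18\tr(W^2)$, and hence
$\nabla\Omega$. Consequently conjugation by $h$ preserves $\nabla\Omega$,
so this left-invariant tensor is fixed by the adjoint action of $\SO(3)$
on $\su(3)$.
\end{proof}

\smallbreak\noindent{\it Remarks. 1.} As noted in \cite{Macia}, the form
$\Omega$ is not closed. Otherwise it would be exact, because
$b_4(\SU(3))=0$, and so would the volume form $\Omega\wedge\Omega$. In
particular the intrinsic torsion is non-zero.

{\it 2.} The type of the torsion follows without further computation. Let
$E$ and $H$ be the standard representations of $\Sp(2)$ and $\Sp(1)$. In
Swann's classification \cite{Swann89}, recalled in \cite[\S2]{Macia}, an
AQH 8-manifold satisfies \eqref{ideal} exactly when its intrinsic torsion
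lies in $(E\otimes\Sym^3H)\oplus(E\otimes H)$. The second summand is the
complexified tangent space, which here has no non-zero $\SO(3)$-fixed
vector. For $\lambda^2=3/20$ the torsion is therefore an invariant element
of the first summand, so the structure is `nearly quaternionic' in the
sense of \cite{Macia}.

{\it 3.} Under $u\mapsto\vec u$, the operators $[a,\cdot\,]$ and
$\{s,\cdot\,\}$ on $\fs$ become $a$ and $-s$. For $\lambda^2=3/20$ and
$\w=(\w_1,\w_2,\w_3)^T$, equation \eqref{key} thus reads
\[
d\w=-\big(2\lambda S+\tfrac95A\big)\wedge\w,
\]
in agreement with the matrix $(\beta_k^l)$ found in \cite{Macia}.

{\it 4.} On $\SL(3,\R)$ the Maurer--Cartan form is $A+S$, and \eqref{W}
again defines AQH structures. The only change in the argument is that
$DA=A^2-S^2$, so the coefficient of $R$ in the analogue of \eqref{key}
becomes $t(1+\frac53t^2)$. This never vanishes, which accounts for the
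observation in \cite{Macia} that no member of this family on $\SL(3,\R)$
satisfies the ideal condition.

\end{document}
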